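\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\vp}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\U}{\mathcal U}
\newcommand{\TT}{\mathcal T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\lmax}{\lambda_{\max}}

\begin{document}

\title{Optimal rates of strong convergence\\ for reduced free products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Skoufranis and Pisier proved that the reduced free product is continuous for strong convergence, and Hayes proved that it is uniformly continuous. We determine the order of its modulus of continuity. Let $X=(X_i)$ and $Y=(Y_i)$ be two systems of $*$-free families of contractions, and let $P$ be a $*$-polynomial of degree $d$. Then, for every $n$,
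$$\big|\,\|P(X)\|-\|P(Y)\|\,\big|\le C d^2\|P\|_1\,\big(\vp+\sqrt{\delta_n}+n^{-2}\big).$$
Here $\vp$ compares the norms of quadratic matrix polynomials, of a fixed size, in $X_i$ and in $Y_i$, while $\delta_n$ compares their moments up to order $n$. The constant $C$ is absolute; in particular it does not depend on the number of factors. None of the three terms can be improved. It follows that the free product is H\"older continuous, with optimal exponent $1/3$, for natural pseudometrics defining strong convergence. The estimate also holds with amalgamation. The same method gives uniform continuity when the amalgam varies and the conditional expectations may be degenerate.
\end{abstract}

A $C^*$-probability space is a pair $(A,\phi)$ consisting of a unital $C^*$-algebra and a state. Families $X^{(k)}$ in spaces $(A^{(k)},\phi^{(k)})$ converge \emph{strongly} to a family $X$ in $(A,\phi)$ when
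$$\phi^{(k)}(P(X^{(k)}))\to\phi(P(X))\quad\text{and}\quad \|P(X^{(k)})\|\to\|P(X)\|$$
for all $*$-polynomials $P$. This notion comes from the work of Haagerup and Thorbj{\o}rnsen \cite{HT} and of Male \cite{M} on random matrices.

Suppose that $X_i^{(k)}\to X_i$ strongly for each $i\in I$, and that all GNS representations are faithful. Then the joint family $(X_i^{(k)})_{i\in I}$, taken in the reduced free product, converges strongly to $(X_i)_{i\in I}$. A special case is due to Shlyakhtenko (appendix to \cite{M}). The theorem was proved by Skoufranis \cite{S} and by Pisier \cite{Pi}, who derived it from the Khintchine inequality of Ricard and Xu \cite{RX} and allowed amalgamation over a fixed subalgebra. It has recently been strengthened twice. Gao and Kunnawalkam Elayavalli \cite{GK} let the amalgam vary with $k$, using the gauge-invariant uniqueness theorem for Toeplitz--Pimsner algebras. Hayes \cite{Ha} returned to the Ricard--Xu inequality and proved that the reduced free product is jointly uniformly continuous.\footnote{Our account of \cite{Ha} rests on part of its text only. We make no claim of priority for uniform continuity as such.}

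We ask how fast the convergence is. The argument of \cite{GK} goes through ultraproducts and gives no rate. That of \cite{Pi} replaces $P$ by $(P^*P)^n$, which leaves a relative error of order $(\log n)/n$, and it compares matrices whose size in general grows exponentially with $n$. Our main result, Theorem \ref{main}, has error $n^{-2}$. It uses only quadratic polynomials in the individual families, with matrix coefficients whose size does not depend on $n$. The examples in \S\ref{opt} show that the bound is of the right order in each of its three terms. One consequence (Corollary \ref{holder}) is that polynomial rates of convergence for the factors give a polynomial rate for the free product. To our knowledge these estimates are new. They imply continuity and uniform continuity with an explicit modulus (\S\ref{scal}). In \S\ref{amal} we allow amalgamation, and we extend the free product theorem of \cite{GK} to sequences that need not converge and to degenerate expectations. When the amalgam varies, our result is only qualitative.

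The proof uses neither the Ricard--Xu inequality nor Toeplitz--Pimsner algebras. It rests on a description of the edge of the spectrum of a free sum (Proposition \ref{edge}), of the kind found by Lehner \cite{Le} for free Haar unitaries and semicircular variables with matrix coefficients; see also \cite{PvH}. The unknowns in this description are the subordination functions of Voiculescu and Biane \cite{Bi,V2,BMS}, evaluated at a Hermitian point. We construct them from a decomposition of the Fock space that was used, in the scalar case, by Lenczewski \cite{Len}. Polynomial approximation and Markov's inequality were brought into strong convergence, for a different purpose, in \cite{CGTV}.

\section{Outline of the argument}

We first replace the inequality $\|P(X)\|\le\lambda$ by an equivalent inequality
\begin{equation}\label{sum}
\sum\nolimits_i x_i\le\beta ,
\end{equation}
where $\beta$ is a Hermitian matrix and $x_i$ is a quadratic matrix polynomial in $X_i$ alone.

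Up to an arbitrarily small change of $\beta$, \eqref{sum} holds if and only if there are Hermitian matrices $\omega_i>x_i$ satisfying a system of inequalities, in which $x_i$ enters only through the matrix
$$G_{x_i}(\omega_i)=(\mathrm{id}\otimes\phi_i)\big((\omega_i-x_i)^{-1}\big).$$
Let $y_i$ be the same polynomial in $Y_i$. If
\begin{equation}\label{comp}
\omega_i+\eta>y_i\quad\text{and}\quad G_{y_i}(\omega_i+\eta)\le G_{x_i}(\omega_i),
\end{equation}
then the matrices $\omega_i+\eta$ solve the system for the $y_i$, with $\beta+3\eta$ in place of $\beta$.

Condition \eqref{comp} concerns one factor at a time. Its first half holds once $\eta$ exceeds a multiple of $\vp$. For the second half we insert a polynomial of degree about $\eta^{-1/2}$ between the functions $1/(t+\eta)$ and $1/t$. The degree is at most $n$ when $\eta\gtrsim n^{-2}$. The polynomial has size $1/\eta$, so exchanging $x_i$ for $y_i$ costs $\delta_n/\eta$, and this is affordable when $\eta\gtrsim\sqrt{\delta_n}$.

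\section{Free products and some notation}

Inner products are linear in the second variable. We write $a>0$ when $a$ is positive and invertible, and $\lmax(a)$ for the largest point of the spectrum of a Hermitian element $a$. The index set $I$ is finite and nonempty. This is no restriction, since a polynomial involves only finitely many factors.

\subsection{}\label{real}
Let $D$ be a unital $C^*$-algebra. A \emph{$D$-probability space} $(A,E)$ is a unital inclusion $D\subset A$ of $C^*$-algebras with a conditional expectation $E:A\to D$. A \emph{realization} of it consists of a right Hilbert $D$-module $H$, a faithful unital representation of $A$ in the algebra $\B(H)$ of adjointable maps, and a vector $\xi\in H$ such that $E(a)=\la\xi,a\xi\ra$. Expanding $\la c\xi-\xi c,c\xi-\xi c\ra$ shows that $c\xi=\xi c$ for $c\in D$. Thus the projection $e$ onto $\xi D$ commutes with $D$, and $H=\xi D\oplus H^\circ$ as a bimodule.

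If $E$ is nondegenerate, meaning that its GNS representation is faithful, the GNS module $L_2(E)$ is a realization. In general one can take $L_2(E)\oplus(K\otimes D)$, where $A$ acts faithfully on the Hilbert space $K$.

\subsection{}\label{fock}
Let $(H_i,\xi_i)$ be realizations of $D$-probability spaces $(A_i,E_i)$, with projections $e_i$. We recall Voiculescu's construction (\cite{V1}, \cite[\S4.7]{BO}). Put
$$F=\xi D\oplus\bigoplus_{n\ge1}\ \bigoplus_{i_1\ne i_2\ne\cdots\ne i_n}H^\circ_{i_1}\otimes_D\cdots\otimes_D H^\circ_{i_n}.$$
For each $i$, $F$ is the tensor product of $H_i$ with the sum of $\xi D$ and of the summands with $i_1\ne i$. Letting $\B(H_i)$ act on the first factor gives a unital representation of $\B(H_i)$ on $F$. These representations agree on $D$. The image of $1-e_i$ is the projection $q_i$ onto the summands with $i_1=i$. The $q_i$ commute with $D$ and are mutually orthogonal, and $e=1-\sum q_i$ is the projection onto $\xi D$.

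The \emph{free product} $*_D(A_i,E_i)$ is the $C^*$-algebra generated by the $A_i$ in $\B(F)$. We shall see in Remark \ref{indep} that it does not depend on the realizations. For nondegenerate expectations it is therefore the usual reduced free product. For degenerate ones, compare the vertex-reduced free product of Fima and Germain \cite{FG}. Using the realizations $M_N\otimes H_i$, we identify $M_N(*_D(A_i,E_i))$ with the free product of the spaces $(M_N(A_i),\mathrm{id}\otimes E_i)$ over $M_N(D)$.

\subsection{(Sorting words by their last letter)}\label{last}
Let $F_i\subset F$ be the sum of the summands with $i_n=i$, and let $F_i'=\xi D\oplus\bigoplus_{j\ne i}F_j$. Concatenation identifies $F$ with $F_i'\otimes_DH_i$, in such a way that
$$F_i'=F_i'\otimes\xi_i,\qquad F_i=F_i'\otimes_DH_i^\circ .$$
Let $J_i:H_i\to F$ be the adjointable isometry $\zeta\mapsto\xi\otimes\zeta$. Since the algebras act at the left end of a word, we have the following.
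\begin{itemize}
\item[(a)] If $a\in A_j$ with $j\ne i$, then $a$ preserves $F_i'$ and acts on $F$ as $a_{|F_i'}\otimes1$.
\item[(b)] If $a\in A_i$, then $a$ preserves $\bigoplus_{j\ne i}F_j$. It acts on $F$ as $J_iaJ_i^*+a'\otimes1$, where $a'\in\B(F_i')$ equals $a$ on that submodule and $0$ on $\xi D$.
\item[(c)] Each $A_j$ maps each $F_i$ into $F_i\oplus\xi D$.
\end{itemize}

Put $\Phi_i(T)=J_i^*TJ_i$. By (b), $\Phi_i$ is the identity on $A_i$. Moreover $\Phi_i$ vanishes on every reduced word $a_1\cdots a_n$, where $a_l\in\ker E_{i_l}$ and $i_1\ne\cdots\ne i_n$, unless $n=1$ and $i_1=i$. Indeed, since $aJ_i=J_ia$ for $a\in A_i$, we may assume $i_n\ne i$. The word then sends $\xi\otimes\zeta$ to $(a_1\xi_{i_1}\otimes\cdots\otimes a_n\xi_{i_n})\otimes\zeta$, which is orthogonal to $J_iH_i$. So $\Phi_i$ is a contraction from the free product onto $A_i$.

\subsection{(Schur complements)}\label{schur}
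Let $T=[T_{rs}]$ be a Hermitian operator on $H'\oplus H''$ with $T_{22}>0$. Its Schur complement on $H'$ is $S=T_{11}-T_{12}T_{22}^{-1}T_{21}$. One always has $T\ge S\oplus0$. If $T\ge\gamma$ for a number $\gamma>0$, then $S\ge\gamma$, and $S^{-1}$ is the compression of $T^{-1}$ to $H'$.

\section{The edge of a free sum}

\subsection{}
Let $(A,E)$ be a $D$-probability space, and let $x\in A$ and $\omega\in D$ be Hermitian with $\omega>x$. We set
$$G_x(\omega)=E\big((\omega-x)^{-1}\big),\qquad h_x(\omega)=\omega-G_x(\omega)^{-1}.$$
In a realization, let $v=(1-e)x\xi$ and let $x^\circ$ be the compression of $x$ to $H^\circ$. By \ref{schur}, $\omega-h_x(\omega)$ is the Schur complement of $\omega-x$ on $\xi D$. Hence
\begin{equation}\label{h}
h_x(\omega)=E(x)+\la v,(\omega-x^\circ)^{-1}v\ra ,
\end{equation}
and
\begin{equation}\label{h2}
E(x)\le h_x(\omega)\le\omega,\qquad x\le h_x(\omega)\,e+\omega\,(1-e).
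\end{equation}
If $\pi\in D$ is a projection and $x=\pi x\pi$, then $v\pi=v$. So \eqref{h} gives
\begin{equation}\label{supp}
x=\pi x\pi\ \Longrightarrow\ h_x(\omega)=\pi h_x(\omega)\pi .
\end{equation}

\begin{pro}\label{edge}
Let $x_i\in A_i$ and $\beta\in D$ be Hermitian, and put $T=\beta-\sum_ix_i\in *_D(A_i,E_i)$.
\begin{itemize}
\item[{\rm(i)}] Suppose that there are Hermitian $\omega_i\in D$ such that, for every $i$,
$$\omega_i>x_i\quad\text{and}\quad\omega_i+\sum\nolimits_{j\ne i}h_{x_j}(\omega_j)\le\beta .$$
Then $T\ge0$.
\item[{\rm(ii)}] Suppose that $T\ge\gamma$ for a number $\gamma>0$. Then there are Hermitian $\omega_i\in D$ such that, for every $i$,
$$\omega_i-x_i\ge\gamma\quad\text{and}\quad\omega_i+\sum\nolimits_{j\ne i}h_{x_j}(\omega_j)=\beta ,$$
and moreover $\|\omega_i\|\le\|T\|+\|x_i\|$ and $(\omega_i-x_i)^{-1}=\Phi_i(T^{-1})$.
\end{itemize}
\end{pro}

\begin{proof}
(i) Write $h_i=h_{x_i}(\omega_i)$. By \eqref{h2}, $x_i\le h_i(1-q_i)+\omega_iq_i$ on $F$. Summing over $i$,
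$$\sum_ix_i\le\Big(\sum_jh_j\Big)e+\sum_i\Big(\omega_i+\sum_{j\ne i}h_j\Big)q_i .$$
Each coefficient on the right is at most $\beta$; for the first one we use $h_i\le\omega_i$ for a single $i$. The projections $e,q_i$ commute with $D$ and add up to $1$, so the right side is at most $\beta$.

(ii) Let $R_j\ge\gamma$ be the compression of $T$ to $F_j$, and let $v_j=(1-e_j)x_j\xi_j\in H_j^\circ\subset F_j$. Define
$$\sigma_j=E_j(x_j)+\la v_j,R_j^{-1}v_j\ra,\qquad\omega_i=\beta-\sum\nolimits_{j\ne i}\sigma_j .$$
By (a) and (b) of \ref{last}, there is a Hermitian $T_i\in\B(F_i')$ such that
\begin{equation}\label{dec}
T=T_i\otimes1-J_ix_iJ_i^* .
\end{equation}
Compressing to $F_i'\otimes\xi_i$, we see that $T_i$ is the compression of $T$ to $F_i'$ plus $E_i(x_i)e$. Therefore
$$T_i\xi=\xi\Big(\beta-\sum\nolimits_{j\ne i}E_j(x_j)\Big)-\sum\nolimits_{j\ne i}v_j ,$$
and, by (c), the compression of $T_i$ to $\bigoplus_{j\ne i}F_j$ is $\bigoplus_{j\ne i}R_j$. It follows that the Schur complement of $T_i$ on $\xi D$ is $\omega_i$.

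The map $S\mapsto S\otimes1$ is a unital $*$-homomorphism. Hence, by \eqref{dec}, the Schur complement of $T$ on $\xi\otimes H_i$ is $\omega_i-x_i$. Since $A_i$ acts faithfully on $H_i$, \ref{schur} gives $\omega_i-x_i\ge\gamma$ in $A_i$ and $(\omega_i-x_i)^{-1}=\Phi_i(T^{-1})$.

Next compress \eqref{dec} to $F_i=F_i'\otimes_DH_i^\circ$. The same argument shows that the Schur complement of $R_i$ on $\xi\otimes H_i^\circ$ is $\omega_i-x_i^\circ$. Thus $\la v_i,R_i^{-1}v_i\ra=\la v_i,(\omega_i-x_i^\circ)^{-1}v_i\ra$, and $\sigma_i=h_{x_i}(\omega_i)$ by \eqref{h}. This proves the equations. The bound on $\|\omega_i\|$ follows from
$$E_i(x_i)\le\omega_i\le\beta-\sum\nolimits_{j\ne i}E_j(x_j)=\la\xi,T\xi\ra+E_i(x_i).\qedhere$$
\end{proof}

\section{Main result}\label{secmain}

From now on a polynomial is a $*$-polynomial in noncommuting variables, with matrix coefficients. If $P=\sum_\alpha c_\alpha\otimes w_\alpha$ with distinct monomials $w_\alpha$, we put $\|P\|_1=\sum\|c_\alpha\|$. We let $\|P\|_u$ be the supremum of $\|P(U)\|$ over all families $U$ of Hilbert space contractions, so that $\|P\|_u\le\|P\|_1$. States are applied to matrices entrywise.

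\begin{dfn}\label{def}
Let $X$ and $Y$ be families of contractions, with the same finite index set, in $C^*$-probability spaces $(A,\phi)$ and $(B,\psi)$. Let $\TT_N$ be the set of Hermitian polynomials $Q$ of degree at most $2$, with coefficients in $M_N$, such that $\|Q\|_u\le1$. We set
\begin{align*}
\vp_N(X,Y)&=\sup_{Q\in\TT_N}\big|\,\|Q(X)\|-\|Q(Y)\|\,\big|,\\
\delta_{N,n}(X,Y)&=\sup_{Q,\,p}\big\|\phi\big(p(Q(X))\big)-\psi\big(p(Q(Y))\big)\big\|_{M_N}.
\end{align*}
In the second line, $Q$ runs over the elements of $\TT_N$ with $Q(X)\ge0$ and $Q(Y)\ge0$, and $p$ runs over the real polynomials in one variable of degree at most $n$ with $|p|\le1$ on $[0,1]$.
\end{dfn}

Note that $\vp_N\le1$ and $\delta_{N,n}\le2$, and that $\delta_{N,n}=0$ when $X$ and $Y$ have the same $*$-moments up to order $2n$.

\begin{thm}\label{main}
For each $i\in I$, let $X_i$ and $Y_i$ be families of contractions, with the same finite index set, in $C^*$-probability spaces $(A_i,\phi_i)$ and $(B_i,\psi_i)$. View $X=(X_i)$ in $*(A_i,\phi_i)$ and $Y=(Y_i)$ in $*(B_i,\psi_i)$. Let $P$ be a polynomial with coefficients in $M_m$, having $M$ monomials, each of degree at most $d$, where $d\ge1$. Put $N=2m(1+(d+1)M)$. Then for every $n\ge1$
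$$\big|\,\|P(X)\|-\|P(Y)\|\,\big|\le1600\,(d+2)^2\,\|P\|_1\,\max_{i\in I}\Big(\vp_N(X_i,Y_i)+\sqrt{\delta_{N,n}(X_i,Y_i)}+\frac1{n^2}\Big).$$
\end{thm}

The families need not generate the algebras. With the convention of \ref{fock}, the GNS representations need not be faithful either.

\subsection{(A linearization that preserves order)}
The usual self-adjoint linearization (see \cite{HT,A}) moves the edge of the spectrum to an interior gap, where Proposition \ref{edge} does not apply. We correct it by a quadratic penalty, in the manner of the exact augmented Lagrangians of \cite{DG}.

\begin{lem}\label{lin}
Let $P,d,N$ be as in Theorem \ref{main}, with $\|P\|_1\le1$, and put $\kappa=4(d+2)$. There are a Hermitian $L_0\in M_N$, projections $\Pi,\pi_i\in M_N$, and Hermitian polynomials $L_i$ of degree at most $2$ in the variables of the $i$-th family, with coefficients in $M_N$, such that $L=L_0+\sum_iL_i$ has the following properties.
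\begin{itemize}
\item[{\rm(i)}] $\|L\|_u\le\kappa$, $\|L_i\|_u\le\kappa$, $L_i=\pi_iL_i\pi_i$ and $\sum_i\pi_i\le2$.
\item[{\rm(ii)}] For every family $U$ of contractions and all $\lambda,\eta\ge0$,
$$\|P(U)\|\le\lambda\ \Longrightarrow\ L(U)\le\lambda\Pi,\qquad
L(U)\le\lambda\Pi+\eta\ \Longrightarrow\ \|P(U)\|\le\lambda+(d+2)\eta .$$
\end{itemize}
\end{lem}

\begin{proof}
Write $w_\alpha=z_{\alpha,d}\cdots z_{\alpha,1}$, where each $z_{\alpha,j}$ is a variable, the adjoint of a variable, or $1$. Write $c_\alpha=f_\alpha^*g_\alpha$ with $\|f_\alpha\|^2=\|g_\alpha\|^2=\|c_\alpha\|$. The columns $f=(f_\alpha)$ and $g=(g_\alpha)$ are contractions from $\CC^m$ to $\CC^{mM}$. With $Z_j=\operatorname{diag}_\alpha(1_m\otimes z_{\alpha,j})$ we have
$$P=f^*Z_d\cdots Z_1g .$$
Evaluate the variables at contractions $U$ on a Hilbert space $K$. Write $\zeta\in\CC^N\otimes K$ as
$$\zeta=(u,v,a_0,\dots,a_d,b_0,\dots,b_d),\qquad u,v\in\CC^m\otimes K,\quad a_j,b_j\in\CC^{mM}\otimes K,$$
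and let $\Pi$ be the projection onto $(u,v)$. Put
$$r_0=a_0-gu,\quad r_j=a_j-Z_ja_{j-1},\qquad s_d=b_d-fv,\quad s_{j-1}=b_{j-1}-Z_j^*b_j\qquad(1\le j\le d).$$
We define $L$ by its quadratic form:
\begin{equation}\label{form}
\la\zeta,L\zeta\ra=2\re\Big(\la fv,a_d\ra-\sum_{j=0}^d\la b_j,r_j\ra\Big)-(d+1)\sum_{j=0}^d\big(\|r_j\|^2+\|s_j\|^2\big).
\end{equation}

(i) We have $\sum\|r_j\|^2\le4(\|u\|^2+\sum\|a_j\|^2)$ and $\sum\|s_j\|^2\le4(\|v\|^2+\sum\|b_j\|^2)$. Hence $\|L\|_u\le1+2+4(d+1)\le\kappa$. The terms of \eqref{form} that contain some $Z_j$ add up to
$$\sum_{j=1}^d\Big(2\re\la b_j,Z_ja_{j-1}\ra+(d+1)\big[2\re\la a_j,Z_ja_{j-1}\ra-\|Z_ja_{j-1}\|^2+2\re\la b_j,Z_jb_{j-1}\ra-\|Z_j^*b_j\|^2\big]\Big).$$
Define $L_i$ by this expression, after replacing by $0$ all entries of the $Z_j$ that are not letters of the $i$-th family. Since the $Z_j$ are diagonal, $L_0=L-\sum L_i$ is constant. Clearly $\|L_i\|_u\le1+3(d+1)\le\kappa$.

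Let $\pi_i$ be the projection onto the $\alpha$-th components of $a_{j-1},a_j,b_{j-1},b_j$, for all $(\alpha,j)$ such that $z_{\alpha,j}$ is a letter of the $i$-th family. Then $L_i=\pi_iL_i\pi_i$. The $\alpha$-th component of $a_j$ or $b_j$ can only be selected by $z_{\alpha,j}$ or $z_{\alpha,j+1}$, so $\sum\pi_i\le2$.

(ii) Let $b_j^0=Z_{j+1}^*\cdots Z_d^*fv$. From $a_d-Z_d\cdots Z_1gu=\sum_jZ_d\cdots Z_{j+1}r_j$ we get
$$\la fv,a_d\ra-\sum\nolimits_j\la b_j,r_j\ra=\la v,P(U)u\ra-\sum\nolimits_j\la b_j-b_j^0,r_j\ra .$$
In the same way $\|b_j-b_j^0\|\le\sum_l\|s_l\|$, whence
$$2\Big|\sum_j\la b_j-b_j^0,r_j\ra\Big|\le2\Big(\sum_j\|r_j\|\Big)\Big(\sum_l\|s_l\|\Big)\le(d+1)\sum_j\big(\|r_j\|^2+\|s_j\|^2\big).$$
Thus $\la\zeta,L(U)\zeta\ra\le2\re\la v,P(U)u\ra$ for every $\zeta$, which gives the first implication. For the second, take unit vectors $u,v$ and choose the $a_j,b_j$ so that all $r_j,s_j$ vanish. Then $\|\zeta\|^2\le2(d+2)$ and
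$$2\re\la v,P(U)u\ra=\la\zeta,L(U)\zeta\ra\le2\lambda+2(d+2)\eta .\qedhere$$
\end{proof}

\begin{rem}\label{indep}
Every element of the $*$-algebra generated by the $A_i$ is a multiple of some $P(X)$, with $\|P\|_1\le1$ and with $X_i$ a family of contractions in $A_i$. By the lemma, $\|P(X)\|\le\lambda$ if and only if $\sum L_i(X_i)\le\lambda\Pi-L_0$. By Proposition \ref{edge}, applied over $M_N(D)$ with $\beta=\lambda\Pi-L_0+\gamma$ and $\gamma\downarrow0$, this condition depends only on the spaces $(A_i,E_i)$. So the free product in \ref{fock} does not depend on the realizations.
\end{rem}

\subsection{(Comparing resolvents)}
The exponents in Theorem \ref{main} come from the next lemma.

\begin{lem}\label{res}
Let $(A,E)$ and $(A',E')$ be $D$-probability spaces. Let $a\in A$ and $a'\in A'$ satisfy $0<a\le1$ and $0\le a'\le1$. Let $n\ge1$ and $0\le\delta\le2$, and assume that
$$\|E(p(a))-E'(p(a'))\|\le\delta\,\sup\nolimits_{[0,1]}|p|$$
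for all real polynomials $p$ of degree at most $n$. Then
$$E'\big((a'+\eta)^{-1}\big)\le E(a^{-1})\qquad\text{for all }\ \eta\ge11\,(n^{-2}+\sqrt\delta).$$
\end{lem}

\begin{proof}
Let $2\le\ell\le n+2$ be an integer and put $\theta=\pi^2/\ell^2$. For $t=\sin^2\vartheta$ with $0\le\vartheta\le\pi/2$, consider the Fej\'er kernel
$$k(t)=\frac{\sin^2\ell\vartheta}{\ell^2\sin^2\vartheta}=\frac1{\ell^2}\sum_{j,l=0}^{\ell-1}\cos\big(2(j-l)\vartheta\big).$$
It is a polynomial of degree $\ell-1$ in $t$, and $k(0)=1$. Hence $p(t)=(1-k(t))/t$ is a polynomial of degree at most $n$. We claim that
\begin{equation}\label{sand}
\frac1{t+\theta}\le p(t)\le\min\Big(\frac1t,\frac{\ell^2}3\Big)\qquad(0<t\le1).
\end{equation}
The upper bound follows from $k\ge0$ and from
$$1-k(t)=\frac2{\ell^2}\sum_{j,l}\sin^2\big((j-l)\vartheta\big)\le\frac{2t}{\ell^2}\sum_{j,l}(j-l)^2=\frac{\ell^2-1}3\,t .$$
For the lower bound we may assume $\sin\ell\vartheta\ne0$, and use the classical identity
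$$\frac{\ell^2}{\sin^2\ell\vartheta}=\sum_{j=0}^{\ell-1}\frac1{\sin^2(\vartheta-j\pi/\ell)} .$$
The term $j=0$ equals $1/t$. The index $j=\lceil\ell\vartheta/\pi\rceil$ lies between $1$ and $\ell-1$, and its term is at least $1/\theta$. Therefore $1/k(t)\ge1+t/\theta$, which is the lower bound in \eqref{sand}.

Put $s=\ell^2\delta/3$. By \eqref{sand}, the hypothesis, and $E(a^{-1})\ge1$,
$$E'\big((a'+\theta)^{-1}\big)\le E'(p(a'))\le E(p(a))+s\le(1+s)E(a^{-1}).$$
Since $(1+s)(t+\theta)\le t+\theta+s(1+\theta)$ on $[0,1]$, the conclusion holds whenever
$$\eta\ge\theta+s(1+\theta)=\frac{\pi^2}{\ell^2}+\frac{\ell^2\delta}3+\frac{\pi^2\delta}3 .$$
Take $\ell=\min(n+2,\lceil2\delta^{-1/4}\rceil)$, read as $n+2$ if $\delta=0$. As $\delta\le2$, we have $2\le\ell\le3.2\,\delta^{-1/4}$. The three terms are then at most $10n^{-2}+2.5\sqrt\delta$, $3.5\sqrt\delta$ and $4.7\sqrt\delta$ respectively.
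\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\|P\|_1=1$. Write $\vp_i=\vp_N(X_i,Y_i)$ and $\delta_i=\delta_{N,n}(X_i,Y_i)$, and let $\Delta$ be the maximum in the statement. By symmetry it is enough to bound $\|P(Y)\|$ from above in terms of $\lambda=\|P(X)\|\le1$.

We work over $D=M_N$, with the notation of Lemma \ref{lin}. Fix $0<\gamma\le1$ and put
$$x_i=L_i(X_i),\qquad y_i=L_i(Y_i),\qquad\beta=\lambda\Pi-L_0+\gamma .$$
Then $T=\beta-\sum x_i=\lambda\Pi-L(X)+\gamma$ satisfies $\gamma\le T\le2\kappa$. Proposition \ref{edge}(ii) provides Hermitian matrices $\omega_i$ such that
\begin{equation}\label{cert}
\omega_i>x_i,\qquad\|\omega_i\|\le3\kappa,\qquad\omega_i+\sum\nolimits_{j\ne i}h_{x_j}(\omega_j)=\beta .
\end{equation}

Fix $i$. The polynomial $Q_0=\frac12+\frac1{8\kappa}(L_i-\omega_i)$ belongs to $\TT_N$, and $0\le Q_0(X_i)\le\frac12$. Hence $Q_0(Y_i)\le\frac12+\vp_i$, that is,
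$$y_i\le\omega_i+8\kappa\vp_i .$$
It follows that $Q=\frac1{12\kappa}(\omega_i+8\kappa\vp_i-L_i)$, which also belongs to $\TT_N$, satisfies $Q(X_i)>0$ and $Q(Y_i)\ge0$. So Lemma \ref{res} applies to $a=Q(X_i)$ and $a'=Q(Y_i)$, with $\delta=\delta_i$. Put
$$\eta=132\,\kappa\Delta\ \ge\ 8\kappa\vp_i+12\kappa\cdot11\,(n^{-2}+\sqrt{\delta_i}).$$
Then $\omega_i+\eta>y_i$, and the lemma gives
$$G_{y_i}(\omega_i+\eta)\le G_{x_i}(\omega_i+8\kappa\vp_i)\le G_{x_i}(\omega_i).$$
Taking inverses, we obtain $h_{y_i}(\omega_i+\eta)\le h_{x_i}(\omega_i)+\eta$. We compress this inequality by $\pi_i$ and use \eqref{supp}:
$$h_{y_i}(\omega_i+\eta)\le h_{x_i}(\omega_i)+\eta\,\pi_i .$$

This holds for every $i$. Together with \eqref{cert} and $\sum\pi_j\le2$, it yields
$$(\omega_i+\eta)+\sum\nolimits_{j\ne i}h_{y_j}(\omega_j+\eta)\le\beta+3\eta\qquad(i\in I).$$
By Proposition \ref{edge}(i), $\sum y_i\le\beta+3\eta$. In other words $L(Y)\le\lambda\Pi+\gamma+3\eta$. We apply Lemma \ref{lin}(ii) and let $\gamma\to0$:
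$$\|P(Y)\|\le\lambda+3(d+2)\eta=\|P(X)\|+1584\,(d+2)^2\Delta .\qedhere$$
\end{proof}

The parameter $n$ can be eliminated by using a Wasserstein distance between matrix-valued spectral measures. In the setting of Definition \ref{def}, put
$$W_N(X,Y)=\sup_{Q,\,f}\big\|\phi\big(f(Q(X))\big)-\psi\big(f(Q(Y))\big)\big\|_{M_N},$$
where $Q\in\TT_N$ and $f:\mathbb R\to\mathbb R$ is $1$-Lipschitz. The pseudometrics $\vp_N+W_N$, $N\ge1$, define strong convergence (Remark \ref{metr}).

\begin{cor}\label{holder}
In the situation of Theorem \ref{main},
$$\big|\,\|P(X)\|-\|P(Y)\|\,\big|\le8000\,(d+2)^2\,\|P\|_1\,\max_{i\in I}\Big(\vp_N(X_i,Y_i)+W_N(X_i,Y_i)^{1/3}\Big).$$
\end{cor}

\begin{proof}
Let $\Delta$ be the maximum on the right and let $W=\max_iW_N(X_i,Y_i)$. By Markov's inequality, a polynomial of degree at most $n$ with $|p|\le1$ on $[0,1]$ is $2n^2$-Lipschitz there. Hence $\delta_{N,n}(X_i,Y_i)\le2n^2W$. If $W=0$, let $n\to\infty$. If $W\ge1$, the claim is trivial. Otherwise take $n=\lceil W^{-1/6}\rceil\le2W^{-1/6}$. Then $n^{-2}+n\sqrt{2W}\le4W^{1/3}$, so the maximum in Theorem \ref{main} is at most $5\Delta$.
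\end{proof}

\section{Commutative factors. Optimality}\label{opt}

The term $\vp_N$ clearly cannot be improved. Take $P=z_1$, $X_1=0$ and $Y_1=sq$, where $0<s<1$ and $q$ is a nonzero projection of very small trace. The norms differ by $s$, while $\vp_N\le4s$ by Markov's inequality, and $\delta_{N,n}$ and $W_N$ are as small as we like.

The other terms are sharp as well, already for two commutative factors with faithful states.

\begin{pro}\label{sharp}
Let $I=\{1,2\}$. There are examples, with one variable in each family and with faithful states on commutative algebras, having the following properties for $i=1,2$ and all $N$.
\begin{itemize}
\item[{\rm(i)}] Given $n\ge d\ge1$ and $P=2+\frac12(z_1^d+z_1^{*d})+z_2$, one can have
$$\vp_N(X_i,Y_i)=\delta_{N,n}(X_i,Y_i)=0\quad\text{and}\quad\|P(Y)\|-\|P(X)\|\ge\frac{d^2}{1800\,n^2}.$$
\item[{\rm(ii)}] Given $0<\tau\le1/4$ and $P=z_1+z_2$, one can have $\vp_N(X_i,Y_i)=0$,
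$$\sup_n\delta_{N,n}(X_i,Y_i)\le2\tau,\quad W_N(X_i,Y_i)\le4\sqrt N\,\tau^{3/2}\quad\text{and}\quad\|P(Y)\|-\|P(X)\|\ge\frac{\sqrt\tau}3 .$$
\end{itemize}
\end{pro}

\begin{proof}
(i) Let $\ell=\lfloor2n/d\rfloor+1$, so that $2n<d\ell\le3n$. Let $X_1=Y_1=u$ be the coordinate function in $C(\mathbb T)$. Let $\phi_1$ be Haar measure, and let $\psi_1$ be the average of Haar measure and the uniform measure on the $d\ell$-th roots of unity. These states agree on trigonometric polynomials of degree at most $2n$. In both systems, let the second variable $x_2$ take the values $\pm t$ with probability $1/2$ each, where $t=\ell^{-3/2}/64$. Then $\vp_N=\delta_{N,n}=0$.

Write $x_1$ and $y_1$ for $\re u^d$ under $\phi_1$ and $\psi_1$ respectively. We have $\|P(X)\|=2+\lmax(x_1+x_2)$ and $\|P(Y)\|=2+\lmax(y_1+x_2)$. Moreover $h_{x_2}(\omega)=t^2/\omega$ for $\omega>t$, and for $\omega>1$
$$h_{x_1}(\omega)=\omega-\sqrt{\omega^2-1},\qquad G_{y_1}(\omega)\ge\frac1{2\ell(\omega-1)} .$$
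Proposition \ref{edge}(i), with $\omega_2=t^{2/3}$ and $\omega_1=\sqrt{1+\omega_2^2}$, gives
$$\lmax(x_1+x_2)\le\omega_1+t^2/\omega_2\le1+\tfrac32t^{4/3}.$$
Now let $1+\Lambda>\lmax(y_1+x_2)$. Proposition \ref{edge}(ii) gives $\omega_1>1$ and $\omega_2>t$ with
$$(\omega_1-1)+t^2/\omega_2=\Lambda,\qquad\omega_2=\Lambda-(\omega_1-1)+G_{y_1}(\omega_1)^{-1}.$$
The first equation shows that $\omega_1-1\le\Lambda$ and $t^2\le\Lambda\omega_2$. The second then shows that $\omega_2\le\Lambda+(2\ell-1)(\omega_1-1)\le2\ell\Lambda$. Hence $\Lambda\ge t/\sqrt{2\ell}$, and
$$\|P(Y)\|-\|P(X)\|\ge\frac t{\sqrt{2\ell}}-\frac32t^{4/3}=\frac1{64\,\ell^2}\Big(\frac1{\sqrt2}-\frac38\Big)\ge\frac1{200\,\ell^2}\ge\frac{d^2}{1800\,n^2}.$$

(ii) Let all four variables be the coordinate function on the set $\{0,1-\sqrt\tau,1\}$. Let $\mu_c$ be the measure with mass $\tau$ at $c$ and mass $1-\tau$ at $0$. To begin with, take $\phi_i=\mu_{1-\sqrt\tau}$ and $\psi_i=\mu_1$. Then $\vp_N=0$ and $\delta_{N,n}\le2\tau$. Each $Q\in\TT_N$ is $4$-Lipschitz on $[-1,1]$, and a $1$-Lipschitz function of a Hermitian matrix is $1$-Lipschitz for the Hilbert--Schmidt norm. This gives the bound on $W_N$.

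Under $\mu_c$ the coordinate function has
$$h(\omega)=\frac{\tau c\,\omega}{\omega-(1-\tau)c}\qquad(\omega>1).$$
For $c=1-\sqrt\tau$, Proposition \ref{edge}(i) with $\omega_1=\omega_2\downarrow1$ gives $\|P(X)\|\le1+\sqrt\tau$. For $c=1$, adding the two equations in Proposition \ref{edge}(ii) gives
$$\|P(Y)\|\ge\inf_{\omega>1}\big(\omega+h(\omega)\big)\ge\inf_{s>0}\Big(1+s+\frac\tau{s+\tau}\Big)\ge1+2\sqrt\tau-\tau .$$
The gap is therefore at least $\sqrt\tau/2$.

Finally, make the states faithful by mixing each with the uniform measure, with the same small weight $\theta$. The bounds on $\vp_N$, $\delta_{N,n}$ and $W_N$ persist. By Theorem \ref{main} with $n\to\infty$, each of the two norms moves by $O(\sqrt\theta)$.
\end{proof}

\section{Strong convergence and scalar polynomials}\label{scal}

Strong convergence is defined by scalar polynomials, and Theorem \ref{main} can be expressed in terms of these alone. In its setting, let $\rho_n(X,Y)$ be the supremum of the numbers
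$$\big|\phi_i(R(X_i))-\psi_i(R(Y_i))\big|\quad\text{and}\quad\big|\,\|R(X_i)\|-\|R(Y_i)\|\,\big|$$
over all $i\in I$ and all scalar polynomials $R$ of degree at most $2n$ with $\|R\|_1\le1$.

\begin{cor}\label{unif}
For every polynomial $P$ there is a constant $K$, depending only on $P$, such that for all $n\ge1$
$$\rho_n(X,Y)\le K^{-n}\quad\Longrightarrow\quad\big|\,\|P(X)\|-\|P(Y)\|\,\big|\le K/n^2 .$$
The order $n^{-2}$ cannot be improved, even under the hypothesis $\rho_n(X,Y)=0$.
\end{cor}

\begin{proof}
Discard the variables that do not occur in $P$. On the finite dimensional space of quadratic polynomials with coefficients in $M_N$, the norms $\|\cdot\|_u$ and $\|\cdot\|_1$ are equivalent. So there is a $K_0$ with $\|Q\|_1+2\le K_0$ for all $Q\in\TT_N$.

Let $p$ have degree at most $n$, with $|p|\le1$ on $[0,1]$. By Bernstein's growth inequality $|p|\le(3+\sqrt8)^n$ on the unit circle, so the moduli of the coefficients of $p$ add up to at most $12^n$. Hence, if $Z$ is quadratic with $\|Z\|_1\le K_0$, every entry of $p(Z)$ is a scalar polynomial $R$ of degree at most $2n$ with $\|R\|_1\le(12K_0)^n$. Assume $\rho_n\le(192K_0)^{-n}$. Then
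$$\delta_{N,n}(X_i,Y_i)\le N16^{-n}\le Nn^{-4}.$$

Next let $Q\in\TT_N$ and $Z=Q+1-\lmax(Q(X_i))$, and let $C_n$ be the Chebyshev polynomial of degree $n$. The spectrum of $Z(X_i)$ lies in $[-1,1]$, so $\|C_n(Z(X_i))\|\le1$. The entries of $C_n(Z(Y_i))$ therefore have norm at most $2$, and $\|C_n(Z(Y_i))\|\le2N$. Since $C_n(1+s)\ge1+n^2s$ for $s\ge0$, we obtain
$$\lmax(Q(Y_i))\le\lmax(Q(X_i))+2Nn^{-2}.$$
Applying this to $\pm Q$, and exchanging $X$ and $Y$, we find $\vp_N(X_i,Y_i)\le2Nn^{-2}$. Theorem \ref{main} now gives the estimate. The example in Proposition \ref{sharp}(i), with $d=1$, has $\rho_n=0$ and proves the last assertion.
\end{proof}

If $X_i^{(k)}\to X_i$ strongly for each $i$, then $\rho_n(X^{(k)},X)\to0$ for each $n$. Since mixed moments of free families are polynomials in the moments of the individual families, Corollary \ref{unif} contains the theorem of Skoufranis and Pisier. Since $K$ does not depend on $X$ or $Y$, it also gives uniform continuity (compare \cite{Ha}).

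\begin{rem}\label{metr}
For finite families of contractions, $X^{(k)}\to X$ strongly if and only if $(\vp_N+W_N)(X^{(k)},X)\to0$ for every $N$. Indeed, strong convergence implies $\vp_N\to0$ by the preceding proof. It implies $W_N\to0$ by the Weierstrass theorem, because $\TT_N$ is compact and so is the set of $1$-Lipschitz functions on $[-1,1]$ vanishing at $0$. Conversely, Corollary \ref{holder} with a single factor gives convergence of norms. For the moments, given letters $z_1,\dots,z_\ell$, put $S=\sum_je_{j,j+1}\otimes z_j$ and $Q=(S+S^*)/2\in\TT_{\ell+1}$. The $(1,\ell+1)$ entry of $Q^\ell$ is $2^{-\ell}z_1\cdots z_\ell$.
\end{rem}

\section{Free products with amalgamation}\label{amal}

Consider first a fixed amalgam $D$. For families of contractions in $D$-probability spaces, define $\vp_N$, $\delta_{N,n}$ and $W_N$ as before, with two changes. The states are replaced by the conditional expectations. The set $\TT_N$ now consists of the sums $\omega+Q$, where $\omega\in M_N(D)$ is Hermitian, $Q$ is a Hermitian polynomial of degree at most $2$ with coefficients in $M_N$, and $\|\omega\|+\|Q\|_u\le1$.

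\begin{thm}
With these definitions, Theorem \ref{main} and Corollary \ref{holder} hold, with the same constants, for free products with amalgamation over any unital $C^*$-algebra $D$.
\end{thm}

\begin{proof}
Proposition \ref{edge} and Lemma \ref{res} were proved over an arbitrary amalgam. We repeat the proof of Theorem \ref{main} over $M_N(D)$. The only test polynomials it uses are $Q_0$ and $Q$, and both belong to the new set $\TT_N$ because $\|\omega_i\|\le3\kappa$ and $\|L_i\|_u\le\kappa$. The corollary follows as before.
\end{proof}

We now let the amalgam vary. Let $(A_i^{(k)},E_i^{(k)})_{i\in I}$ be $D^{(k)}$-probability spaces, with free product $A^{(k)}$. Given a free ultrafilter $\U$ on $\mathbb N$, we denote norm ultraproducts by $D^\U\subset A_i^\U\subset A^\U$ and $E_i^\U$.

\begin{thm}\label{ultra}
Let $D\subset D^\U$ and $A_i\subset A_i^\U$ be unital $C^*$-subalgebras such that $E_i^\U(A_i)\subset D\subset A_i$. Let $E_i$ be the restriction of $E_i^\U$ to $A_i$. Then the inclusions $A_i\subset A^\U$ extend to an isometric $*$-homomorphism
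$$*_D(A_i,E_i)\longrightarrow A^\U .$$
\end{thm}

When the $E_i^{(k)}$ and the $E_i$ are nondegenerate, this is the ultraproduct form of \cite[Corollary 1.2]{GK}. The $E_i$ can be degenerate even if all the $E_i^{(k)}$ are faithful. This happens, for example, for nonzero projections whose traces tend to $0$.

\begin{proof}
Let $B\subset A^\U$ be the $C^*$-algebra generated by the $A_i$. Let $x_i\in A_i$ and $\beta\in D$ be Hermitian, with bounded Hermitian representatives $(x_i^{(k)})$ and $(\beta^{(k)})$. We claim that $\sum x_i\le\beta$ holds in $*_D(A_i,E_i)$ if and only if it holds in $B$. The hypotheses pass to $N\times N$ matrices, so the claim implies the theorem by Lemma \ref{lin}, as in Remark \ref{indep}. Fix $\gamma>0$.

Suppose that the inequality holds in $*_D(A_i,E_i)$. Apply Proposition \ref{edge}(ii) with $\beta+\gamma$, and choose bounded Hermitian representatives $\omega_i^{(k)}\in D^{(k)}$ of the resulting $\omega_i$. For $\U$-almost all $k$ we have $\omega_i^{(k)}-x_i^{(k)}\ge\gamma/2$, and the elements $h_{x_i^{(k)}}(\omega_i^{(k)})$ represent $h_{x_i}(\omega_i)$. Hence, for $\U$-almost all $k$, the $\omega_i^{(k)}$ satisfy the hypothesis of Proposition \ref{edge}(i) with $\beta^{(k)}+2\gamma$. Therefore $\sum x_i\le\beta+2\gamma$ in $B$.

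Conversely, suppose that the inequality holds in $B$. Then $T^{(k)}=\beta^{(k)}+2\gamma-\sum x_i^{(k)}\ge\gamma$ for $\U$-almost all $k$. The $T^{(k)}$ represent an invertible element $T$ of $B$. The elements $\omega_i^{(k)}$ given by Proposition \ref{edge}(ii) are uniformly bounded. They define $\omega_i\in D^\U$ such that
$$\omega_i-x_i\ge\gamma,\qquad\omega_i+\sum\nolimits_{j\ne i}h_{x_j}(\omega_j)=\beta+2\gamma,\qquad(\omega_i-x_i)^{-1}=\Phi_i^\U(T^{-1}).$$
We check that $\omega_i\in D$. The algebra $B$ is the closed span of $D$ and of the reduced words with letters in the spaces $\ker E_j$. Each such letter has a representative with terms in $\ker E_j^{(k)}$. By \ref{last}, it follows that $\Phi_i^\U(B)\subset A_i$. Hence $\omega_i\in A_i\cap D^\U$, and so $\omega_i=E_i^\U(\omega_i)\in D$. Proposition \ref{edge}(i) now gives $\sum x_i\le\beta+2\gamma$ in $*_D(A_i,E_i)$.

Letting $\gamma\to0$ in both directions proves the claim.
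\end{proof}

Because degenerate limits are allowed, the theorem yields uniform continuity. To state it, define \emph{$i$-expressions} recursively, for all $i\in I$ at once. An $i$-expression is a scalar $*$-polynomial in the variables of the $i$-th family and in symbols $E_j(R)$, where $j\in I$ and $R$ is a $j$-expression already constructed. An $i$-expression takes its value in the $i$-th factor, and this value is computed without reference to the free product.

\begin{cor}
For each $k$, let $X^{(k)}=(X_i^{(k)})_{i\in I}$ be families of contractions in $D^{(k)}$-probability spaces, and let $Y^{(k)}=(Y_i^{(k)})_{i\in I}$ be families of contractions in $\widetilde D^{(k)}$-probability spaces, with the same index sets for all $k$. Assume that
$$\|R(X^{(k)})\|-\|R(Y^{(k)})\|\to0$$
for every $i$ and every $i$-expression $R$. Then for every polynomial $P$, evaluated in the respective amalgamated free products,
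$$\|P(X^{(k)})\|-\|P(Y^{(k)})\|\to0 .$$
\end{cor}

\begin{proof}
Fix $\U$, and let $X$ and $Y$ be the corresponding families in the ultraproducts. Let $A_i$ be the closure of the set of values $R(X)$ of $i$-expressions. Let $D$ be the $C^*$-algebra generated by the values at $X$ of the symbols $E_j(R)$. Then $E_i^\U(A_i)\subset D\subset A_i$. Define $B_i$ and $\widetilde D$ in the same way from $Y$. By hypothesis, $R(X)\mapsto R(Y)$ extends to $*$-isomorphisms $A_i\to B_i$. They agree on $D$, map it onto $\widetilde D$, and intertwine the expectations. By Remark \ref{indep} they induce an isomorphism of the free products. Theorem \ref{ultra}, applied to both sequences, then gives $\lim_\U\|P(X^{(k)})\|=\lim_\U\|P(Y^{(k)})\|$. Since $\U$ is arbitrary, the conclusion follows.
\end{proof}

\end{document}
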